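\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rect}{\square}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\title{Sharp stretching factors\\ for rectangular Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

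\begin{document}
\maketitle

\begin{abstract}
We prove that for large $d$ and every partition $\la$ of $\ell d$ with at most $d^2$ parts, the Kronecker coefficient of $k\la$ and two $d\times k\ell$ rectangles is nonzero for $k=\lcm(2,d)$. B\"urgisser, Christandl and Ikenmeyer had shown that some such $k$ exists. If $\la$ has at most $d^2/2$ parts, or a column of intermediate length, we lower the factor to $\sqrt d+O(1)$, which is optimal up to the additive constant. We also determine the least degree of a nonconstant invariant of $n\times n\times n$ tensors for all large~$n$.
\end{abstract}

\section{Introduction}

The Kronecker coefficient $g_{\la,\mu,\nu}$ counts how often the irreducible representation of type $\la$ of a symmetric group occurs in the tensor product of those of types $\mu$ and $\nu$. In geometric complexity theory one meets the case where $\mu=\nu$ is a rectangle $\rect=(\ell,\ldots,\ell)$ with $d$ rows. B\"urgisser, Christandl and Ikenmeyer~\cite{BCI} proved that each partition $\la$ of $\ell d$ with at most $d^2$ parts has a \emph{stretching factor}, that is, an integer $k\ge1$ with $g_{k\la,k\rect,k\rect}\ne0$. Their argument does not bound $k$. To our knowledge, no bound polynomial in $d$ has been found since.

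Small factors are known for special shapes. Ikenmeyer and Panova~\cite{IP} showed that $k\le2$ suffices if the first row of $\la$ is long enough. They also proved positivity for many $\la$ when the sides of the rectangle are at least quadratic in the length of $\la$. Kumar~\cite{Ku} obtained $k=d$ for even $d$ and partitions with at most $d$ parts, assuming the Alon--Tarsi conjecture. The case of a single column stretched by $d$ amounts to the Kronecker coefficient of three $i\times d$ rectangles. For even $d$, Amanov and Yeliussizov~\cite{AY} proved that it is positive for $i\le\sqrt d/2-1$. They obtained the full range $i\le d^2$ from a conjecture on Latin cubes that goes back to~\cite{BI}.

We show unconditionally that $\lcm(2,d)$ is a stretching factor for all $\la$ once $d$ is large. On a class containing all partitions with at most $d^2/2$ parts, we determine the worst case to be $\sqrt d+O(1)$ (Theorem~\ref{th:1}). We also settle the case of three equal rectangles for large~$d$ (Theorem~\ref{th:2}). Both results come from a criterion under which no stretching is needed (Theorem~\ref{th:3}).

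To prove the criterion, we integrate a matrix coefficient of a random highest weight vector over $\SU_d\times\SU_d$. For a fixed group and $k\to\infty$, such integrals are accessible to Laplace's method; compare Franks and Walter~\cite{FW}. Here the group grows and the integrand oscillates. We move the contour into the complex group so that the integrand becomes nearly Gaussian close to the identity, and we control the rest of the contour by a determinant inequality. Deforming contours to remove a phase is a familiar idea in lattice field theory~\cite{ABBW}. Our local change of variables is a complex relative of the transport maps of \cite{GS,FG}, and our treatment of random subspaces is in the style of~\cite{HLW}. The method of cutting partitions with the help of the semigroup property and transposition is taken from~\cite{IP}.

\section{Preliminaries}

\subsection{Kronecker coefficients of rectangles}

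We write $\la\vdash_d n$ if $\la$ is a partition of $n$ of length $\ell(\la)\le d$. The rectangle with $a$ rows of length $b$ is denoted by $a\times b$. Partitions are added row by row, so a partition is the sum of its columns. Put
$$
\cK(a,b):=\{\la\vdash ab\mid g_{\la,a\times b,a\times b}\neq0\}.
$$
A Kronecker coefficient is unchanged when two of its partitions are transposed, and the triples with nonzero coefficient form a semigroup~\cite{CHM}. Hence $\cK(a,b)=\cK(b,a)$ and
\begin{equation}\label{eq:semi}
\cK(a,b)+\cK(a,b')\subseteq\cK(a,b+b'),\qquad
\cK(a,b)+\cK(a',b)\subseteq\cK(a+a',b).
\end{equation}
Let $\mathscr V_\la$ be the irreducible $\GL(\C^d\otimes\C^d)$-module of highest weight $\la\vdash\ell d$, which is zero if $\ell(\la)>d^2$. Schur--Weyl duality gives
\begin{equation}\label{eq:inv}
g_{\la,d\times\ell,d\times\ell}=\dim\mathscr V_\la^{\,\SL_d\times\SL_d}.
\end{equation}
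The modules of types $i\times k$ and $(d^2-i)\times k$ are dual over $\SL_{d^2}$, so their spaces of invariants have the same dimension. We refer to this as \emph{duality}.

The coefficient $g_{i\times k,i\times k,i\times k}$ is the dimension of the space of $\SL_i^3$-invariant polynomials of degree $ik$ on $(\C^i)^{\otimes3}$. Consider the semigroup
$$
\cE_i:=\{k\ge1\mid g_{i\times k,i\times k,i\times k}\ne0\}=\{k\ge1\mid i\times k\in\cK(k,i)\}.
$$
The determination of the generic stabilizer period of tensors in \cite[Sections 4 and 5]{BI} gives
\begin{equation}\label{eq:period}
\cE_2=\{2,4,6,\ldots\},\qquad \gcd\cE_i=1\quad\text{for }i\ne2 .
\end{equation}
So for each fixed $i\neq2$, all large integers lie in $\cE_i$.

\subsection{Concentration of measure}

The operator norm, Hilbert--Schmidt norm and trace norm are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Let $R$ be a uniformly random orthogonal projection of given rank on $\C^N$, and let the real function $\varphi$ be $L$-Lipschitz for $\|\cdot\|_2$. Concentration on the unitary group \cite[Chapter 5]{Me} yields, with an absolute constant $c>0$,
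\begin{equation}\label{eq:conc}
\Pr\big(|\varphi(R)-\E\varphi(R)|\ge s\big)\le2\exp(-cNs^2/L^2).
\end{equation}

Let $\cB$ be a closed subset of a Euclidean space, of standard Gaussian measure $1-p\ge\frac12$. The Gaussian isoperimetric inequality \cite[Chapter 2]{Le} implies that a standard Gaussian vector $X$ satisfies
\begin{equation}\label{eq:iso}
\Pr\big(\operatorname{dist}(X,\cB)>s\big)\le p\,e^{-s^2/2}\qquad(s\ge0).
\end{equation}

\section{Main results}

\begin{theorem}\label{th:1}
There are an absolute constant $d_0$ and, for each $\gamma\in(\frac32,2)$, a positive integer $c_\gamma$ with the following properties.

{\bf(1)} Let $d\ge d_0$ and $k=\lcm(2,d)$. Then $k\la\in\cK(d,kn/d)$ for all $n$ and all $\la\vdash_{d^2}n$, and no smaller $k$ has this property. In particular, $g_{k\la,k\rect,k\rect}\ne0$ for all $\la\vdash_{d^2}\ell d$, where $\rect=d\times\ell$.

{\bf(2)} Let $d,\ell\ge1$ and $\la\vdash_{d^2}\ell d$. Assume that $\ell(\la)\le d^2/2$, or that some column of $\la$ has length in $[d^\gamma,d^2-d^\gamma]$. Then $g_{k\la,k\rect,k\rect}\ne0$ for every multiple $k$ of $c_\gamma$ with $k\ge\sqrt d$.
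\end{theorem}

The threshold $\sqrt d$ cannot be lowered. Indeed, for $\la=d\times1$ the condition $k\la\in\cK(d,k)=\cK(k,d)$ forces $d\le k^2$. For the partitions of $\ell d$ not covered by part~(2), we leave open whether $O(\sqrt d)$ suffices. We have not computed $d_0$ or $c_\gamma$.

Part (1) rests on the following classification.

\begin{theorem}\label{th:2}
Let $d\ge d_0$ and $1\le i\le d^2$. Then $g_{i\times d,i\times d,i\times d}=0$ if and only if $d$ is odd and $i\in\{2,d^2-2\}$.
\end{theorem}

For a partition $\la$ with column lengths $i_1,i_2,\ldots\le d^2$, we put
$$
r_j:=\min\{i_j,d^2-i_j\},\qquad w_d(\la):=\sum_jr_j,\qquad w'_d(\la):=\sum_j\sqrt{r_j}.
$$
The ratio $w'_d/w_d$ is unchanged by stretching. It is small if most of $w_d$ comes from columns that are neither very short nor almost full.

\begin{theorem}\label{th:3}
Let $0<\e\le1$ and let $d$ be sufficiently large in terms of $\e$. If $\la\vdash_{d^2}\ell d$ satisfies
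$$
w_d(\la)\ge d^{2+\e}\qquad\text{and}\qquad w'_d(\la)\le d^{-\e}\,w_d(\la),
$$
then $g_{\la,\rect,\rect}\neq0$.
\end{theorem}

\section{Connection to geometric complexity theory}

The multiplicities in the coordinate ring of the orbit $\GL_{d^2}\cdot\det_d$ are the symmetric Kronecker coefficients $sg^\la_\rect$, see~\cite{BLMW}. By \cite[Lemma 3]{BCI}, $g_{\la,\mu,\mu}\ne0$ implies $sg^{2\la}_{2\mu}\ne0$. Thus our nonvanishing statements hold for the symmetric coefficients after one more doubling. Unlike \cite{Ku,BIP}, they concern the orbit and not its closure.

In their study of orbit closures of tensors, B\"urgisser and Ikenmeyer~\cite{BI} considered the least positive degree of an $\SL_n^3$-invariant on $(\C^n)^{\otimes3}$. This degree is $n\min\cE_n$. Since $k\in\cE_n$ requires $n\le k^2$, Theorem~\ref{th:2} confirms for large $n$ the value conjectured in~\cite{AY}.

\begin{corollary}
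For all sufficiently large $n$, the least positive degree of an $\SL_n^3$-invariant on $(\C^n)^{\otimes3}$ is $n\lceil\sqrt n\,\rceil$, unless $n+2$ is an odd square, in which case it is $n(\lceil\sqrt n\,\rceil+1)$.
\end{corollary}

We do not evaluate these invariants at the unit tensor, so nothing follows about the Alon--Tarsi conjecture or its analogue for cubes.

\section{Proofs}

Each theorem is deduced from the ones stated after it.

\subsection{Proof of Theorem~\ref{th:1}}

(1) By \eqref{eq:semi} it suffices to show that $i\times k\in\cK(d,ik/d)$ for $1\le i\le d^2$. Theorem~\ref{th:2} and duality leave only the claim $2\times2d\in\cK(d,4)$ for odd $d$. We have $2\times4\in\cK(2,4)$, because $2\in\cE_2$. We also have $2\times6\in\cK(3,4)$: for $3\times3$ matrices $A,B$, the discriminant of the binary cubic $\det(xA+yB)$ is a nonzero $\SL_2\times\SL_3\times\SL_3$-invariant of degree $12$. Now write $d$ as a sum of twos and threes and apply~\eqref{eq:semi}.

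As for minimality, $\la=(1)$ forces $d\mid k$. If $d$ is odd, then $\la=(1,1)$ excludes $k=d$ by~\eqref{eq:period}.

\medskip
(2) Fix $d_1\ge d_0$ sufficiently large in terms of $\gamma$. Apply the theorem of \cite{BCI} quoted in the introduction to the finitely many partitions $i\times d$ with $d<d_1$ and $i\le d^2$. Taking a common multiple, we find an even $c_\gamma\ge d_0$ such that $i\times c_\gamma\in\cK(d,ic_\gamma/d)$ for all these $i,d$. This proves the assertion for $d<d_1$ and arbitrary $\la\vdash_{d^2}\ell d$.

We proceed by induction on $d\ge d_1$. Call a column \emph{extreme} if $r_j\le d^{1/4}$. The other columns contribute at most $d^{-1/8}w_d(\la)$ to $w_d'(\la)$. Theorem~\ref{th:3} will be used with $\e=\min\{\frac1{10},\gamma-\frac32\}$.

\emph{Case 1: some column has length in $[d^\gamma,d^2-d^\gamma]$.} As $k$ is even, part (1) gives $k(i\times d)\in\cK(d,ki)$. We may therefore remove blocks $i\times d$ from $\la$ until every extreme length occurs fewer than $d$ times. The extreme columns then contribute at most $2d^{11/8}$ to $w_d'(\la)$, while $w_d(\la)\ge d^\gamma$. Hence
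\begin{equation}\label{eq:ratio}
w_d'(\la)\le2d^{-1/8}w_d(\la).
\end{equation}
Since $w_d(k\la)\ge d^{\gamma+1/2}$, Theorem~\ref{th:3} applies to $k\la$.

\emph{Case 2: there is no such column.} Then $\ell(\la)<d^\gamma$ and $w_d(\la)=\ell d$. If $\ell=1$, then $\ell(\la)\le d\le k^2$, and part (1) in dimension $k$ gives $k\la\in\cK(k,d)=\cK(d,k)$. So let $\ell\ge2$.

Suppose that some length $i\le d^{1/4}$ occurs at least $\ell$ times. Then $\la=\mu+i\times\ell$, where $\mu\vdash(d-i)\ell$ and $\ell(\mu)<d^\gamma\le(d-i)^2/2$. By induction, $k\mu\in\cK(d-i,k\ell)$ and $k(i\times\ell)\in\cK(i,k\ell)$, and we conclude with \eqref{eq:semi}.

Otherwise the extreme columns contribute at most $\ell d^{3/8}$ to $w'_d(\la)$, so \eqref{eq:ratio} holds again. If $\ell\ge d^{3/4}$, then $w_d(k\la)\ge d^{9/4}$ and Theorem~\ref{th:3} applies.

If $\ell<d^{3/4}$, we transpose the rectangles. Put $k_0:=\lceil\sqrt{2d/\ell}\,\rceil$. Since $k_0\le k$, we can write $k$ as a sum of integers $k'\in[k_0,2k_0)$. For each of them, $a:=k'\ell$ satisfies $\sqrt{2\ell d}\le a\le4d^{7/8}$. Thus $\ell(\la)\le\ell d\le a^2/2$, and
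$$
w_a(k'\la)=ad\ge a^{2+\e},\qquad w'_a(k'\la)/w_a(k'\la)\le2d^{-1/8}\le a^{-\e}.
$$
Theorem~\ref{th:3} in dimension $a\ge\sqrt d$ gives $k'\la\in\cK(a,d)=\cK(d,k'\ell)$. Adding up finishes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:2}}

The case $i=d^2$ is clear from \eqref{eq:inv}. By duality we may assume $i\le d^2/2$. Put $a_0:=\lceil\sqrt{2i}\,\rceil\le d$. If $i$ is large and $a_0\le a<2a_0$, then $2i\le a^2\le9i$, so that
$$
w_a(i\times a)\ge a^3/9,\qquad w'_a(i\times a)\le(3/a)\,w_a(i\times a).
$$
By Theorem~\ref{th:3} with $\e=\frac12$, there is an absolute constant $i_0$ such that all these $a$ lie in $\cE_i$ when $i\ge i_0$. Since $d$ is a sum of such numbers, $d\in\cE_i$. For the finitely many $i<i_0$, the assertion follows from \eqref{eq:period} if $d_0$ is large enough.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:3}}

From now on $d$ is large in terms of $\e$, and $N:=d^2$. The letters $C,c$ denote positive constants that may depend on $\e$, but not on $d$ or $\la$. We abbreviate $w=w_d(\la)$ and $w'=w'_d(\la)$.

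It suffices to treat $w\le d^8$. Indeed, suppose $w>d^8$ and put $n:=\lfloor w/d^7\rfloor$. Group the columns of each length into bundles of $d$, distribute these as evenly as possible among $n$ partitions, and give all leftover columns to the first one. Each of the $n$ partitions has size divisible by $d$, and its parameters are $w/n+O(d^5)\le d^8$ and $w'/n+O(d^5)$. So it satisfies the hypotheses with $\e/2$, and \eqref{eq:semi} applies. By \eqref{eq:inv} we may also delete all columns of length $N$.

We put
$$
\rho:=d^{-\e/4},\qquad m:=\frac1d\sum_jr_j\Big(1-\frac{r_j}N\Big),\qquad
\eta_j:=\frac{\sqrt{r_j}\,\log^3d}{d},\qquad b_j:=\frac{r_j}d+\eta_j .
$$
Then $md\le w\le2md$, and the hypotheses give
\begin{equation}\label{eq:par}
d\rho^{-3}\le m\le d^7,\qquad\sum_j\eta_j\le\rho^2m,\qquad\sum_jb_j\le3m .
\end{equation}

Pairs of $d\times d$ matrices are regarded as block diagonal matrices, with the bilinear form $\langle X,Y\rangle=\tr(XY)$. Let $G=\SL_d\times\SL_d$ and $K=\SU_d\times\SU_d$. Let $\fg$ be the space of pairs of traceless matrices, and $\fh\subset\fg$ the real subspace of Hermitian pairs. For pairs $g=(U,V)$ and $X=(A,B)$ we write
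$$
\tilde g:=U\otimes V,\qquad \hat X:=A\otimes1+1\otimes B .
$$

An orthonormal basis $v_1,\ldots,v_N$ of $\C^d\otimes\C^d$ defines the highest weight vector $v=\bigotimes_j(v_1\wedge\cdots\wedge v_{i_j})$ of $\mathscr V_\la$. Let $f(g)=v^*(\tilde g\cdot v)$ be its matrix coefficient. If $i_j\le N/2$, let $R_j$ be the projection onto the span of the first $r_j$ basis vectors and put $s_j=1$. Otherwise use the last $r_j$ vectors and put $s_j=-1$. By Jacobi's identity for complementary minors,
\begin{equation}\label{eq:f}
f(g)=\prod_j\det\big(R_j\,\tilde g^{\,s_j}R_j\big)\qquad(g\in G),
\end{equation}
where each determinant is taken on the range of $R_j$. If $\mathscr V_\la$ has no invariants, then $f$ has Haar integral zero over $K$. So Theorem~\ref{th:3} follows from \eqref{eq:inv} and the next statement.

\begin{proposition}\label{pro:int}
For a suitable basis, $\int_Kf(g)\,dg\neq0$.
\end{proposition}

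We prepare its proof with some notation for derivatives and five lemmas.

\subsubsection*{Bounds for derivatives}

Let $\Phi$ take values in pairs of matrices, and let it be smooth on an open subset of $\fh$ or holomorphic on an open subset of $\fg$. We write $\Phi=\cO_q(\tau)$ if, at all points and for all $n\le q$,
\begin{align*}
\|D^n\Phi[E_1,\ldots,E_n]\|&\le C_q\,\tau\,\|E_1\|\cdots\|E_n\|&&(n\ge0),\\
\|D^n\Phi[E_1,\ldots,E_n]\|_1&\le C_q\,\tau\,\|E_1\|_1\|E_2\|\cdots\|E_n\|&&(n\ge1).
\end{align*}
For a scalar function we require only the second bound, with the absolute value on the left. For a function $M$ with values in $\operatorname{End}(\fg)$ we require both bounds for the multilinear maps $(E_0,\ldots,E_n)\mapsto D^nM[E_1,\ldots,E_n]E_0$, $0\le n\le q$, with the trace norm on any one argument. Finally, $\cO(\tau)$ means $\cO_q(\tau)$ for every fixed $q$. We use three rules.

\smallskip
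(D1) By the product and chain rules, the parameters $\tau$ multiply under products of matrices or endomorphisms and under the pairing $\langle\cdot,\cdot\rangle$. They are preserved by substituting an $\cO_q(1)$ map. The derivative or gradient of an $\cO_q(\tau)$ function is $\cO_{q-1}(\tau)$. The exponential of an $\cO_q(1)$ map is $\cO_q(1)$, and so is its pointwise inverse where that is bounded.

\smallskip
(D2) A linear map $S$ of norm at most $\tau$ for both $\|\cdot\|$ and $\|\cdot\|_1$ has norm at most $C\tau$ for $\|\cdot\|_2$. Indeed, by duality $S^*S$ has norm at most $C\tau^2$ for $\|\cdot\|$, which bounds its eigenvalues. Hence, on a convex domain, an $\cO_1(\tau)$ map is $C\tau$-Lipschitz for $\|\cdot\|_2$. Likewise a scalar $\cO_2(\tau)$ function differs at $X$ from its linear approximation at $X'$ by at most $C\tau\|X-X'\|_2^2$.

\smallskip
(D3) The discrete Weyl operators other than $1$, placed in either block and divided by $\sqrt d$, form an orthonormal basis of $\fg$. As these operators are unitary, every $S\in\operatorname{End}(\fg)$ satisfies
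$$
|\tr S|\le2d\max_{\|E\|\le1}\|SE\|_1,\qquad\|S\|_2^2\le2d\max_{\|E\|\le1}\|SE\|_2^2 .
$$
So $M=\cO_q(\tau)$ implies $\tr M=\cO_q(d\tau)$. If moreover $\tau\le1$ and $M$ has norm at most $\frac12$ for $\|\cdot\|$ and $\|\cdot\|_1$, then $\log\det(1+M)=\cO_q(d\tau)$. This follows by differentiating $D\log\det(1+M)=\tr((1+M)^{-1}DM)$.

\subsubsection*{Choice of the basis}

For a projection $R$ on $\C^d\otimes\C^d$ put $R^\perp=1-R$. If both partial traces of $R$ have norm at most~$b$, then
\begin{equation}\label{eq:b}
\|(A\otimes B)R\|_2\le\sqrt b\,\|A\|_2\|B\|,\qquad\|R(A\otimes B)R\|_1\le b\,\|A\|_1\|B\|,
\end{equation}
and the same holds with the norms on $A$ and $B$ interchanged. The first bound follows from the definition of the partial trace. The second follows from the first by writing $A=A_1A_2$ with $\|A_1\|_2^2=\|A_2\|_2^2=\|A\|_1$.

\begin{lemma}\label{le:basis}
The basis can be chosen so that each $(R,r,\eta)=(R_j,r_j,\eta_j)$ has the following properties.
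\begin{enumerate}
\item[(a)] Both partial traces of $R$ are within $\eta$ of $\frac rd1$ in operator norm.
\item[(b)] $\big|\tr(R(A\otimes B))-\frac rN\tr A\tr B\big|\le\eta\|A\|_2\|B\|_2$ for all $A,B$.
\item[(c)] $\big|\|R^\perp\hat XR\|_2^2-\frac rd(1-\frac rN)\|X\|_2^2\big|\le\eta\|X\|_2^2$ for all $X\in\fg$.
\item[(d)] $\|R^\perp\tilde gR\|_2^2\ge\frac r4\big(1-|\tr\tilde g|^2/N^2\big)-d\eta$ for all unitary pairs $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Haar random basis. At most $N$ different projections occur, and each is uniformly distributed. So it suffices to show that a uniform $R$ of rank $1\le r\le N/2$ fails with probability $o(1/N)$. For any operator $Z$ we have the standard averages
\begin{equation}\label{eq:mean}
\E\tr(RZ)=\frac rN\tr Z,\qquad
\E\|R^\perp ZR\|_2^2=\frac{r(N-r)}{N^2-1}\Big(\|Z\|_2^2-\frac{|\tr Z|^2}N\Big).
\end{equation}

The pairs of $d\times d$ partial isometries of two given ranks, both at most $p$, have a $d^{-10}$-net of size $\exp(Cpd\log d)$. Consider $L$-Lipschitz functions of $R$ indexed by this net. By \eqref{eq:conc}, with probability at least $1-e^{-d}$, all of them deviate from their means by at most
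\begin{equation}\label{eq:net}
CL\sqrt{p\log d/d}.
\end{equation}
For nonnegative functions we may replace the mean by the root mean square, since the variance is at most $CL^2/N$. For the functions below, passing from the net to all pairs costs $O(d^{-5})$.

For a unit vector $u$, apply this to $\|(uu^*\otimes1)R\|_2$ and $\|(1\otimes uu^*)R\|_2$, with $L=p=1$. The mean squares are $r/d$. Squaring shows that both partial traces are within $C\sqrt r\log d/d$ of $\frac rd1$. Call this event $\mathcal A$; it implies (a). Applying \eqref{eq:net} to $\|R^\perp\tilde gR\|_2$, with $L=2$ and $p=d$, gives $\|R^\perp\tilde gR\|_2^2\ge\frac12\E\|R^\perp\tilde gR\|_2^2-C\log d$. With \eqref{eq:mean} this proves (d).

For (b) and (c), let $Z\in\{A\otimes1,1\otimes A\}$ and $Z'\in\{B\otimes1,1\otimes B\}$. Let $\varphi(A,B)$ be either $\tr(RZZ'R)$ or $\tr(RZRZ')$. Suppose first that $A,B$ are partial isometries whose ranks are $p_0\le p$, in either order. On $\mathcal A$, \eqref{eq:b} bounds the Hilbert--Schmidt norms of $ZZ'R$, $RZZ'$, $ZRZ'$ and $Z'RZ$ by $L=C\sqrt{rp_0\log d/d}$. Changing one factor $R$ at a time shows that $\varphi$ is $2L$-Lipschitz on $\mathcal A$. Extend its real and imaginary parts from $\mathcal A$ to all $R$, keeping the Lipschitz constant and the bound $N$. This changes the mean by $O(Ne^{-d})$. Thus \eqref{eq:net} gives
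$$
|\varphi(A,B)-\E\varphi(A,B)|\le C\sqrt{r\,p_0\,p}\,\log d/d
$$
for all partial isometries, outside an event of probability $O(d^2e^{-d})$.

A general $A$ with singular values $a_1\ge\cdots\ge a_d\ge a_{d+1}=0$ can be written as $\sum_p(a_p-a_{p+1})A_p$, with partial isometries $A_p$ of rank $p$. Here
$$
\sum_p(a_p-a_{p+1})\sqrt p\le\sum_pa_p/\sqrt p\le C\sqrt{\log d}\,\|A\|_2 .
$$
By bilinearity, $|\varphi-\E\varphi|\le C(\sqrt r\log^2d/d)\|A\|_2\|B\|_2$ for all $A,B$. Now (b) and (c) follow from \eqref{eq:mean}, using $\|R^\perp\hat XR\|_2^2=\tr(R\hat X^*\hat X)-\tr(R\hat X^*R\hat X)$ and $\|\hat X\|_2^2=d\|X\|_2^2$.
\end{proof}

Fix such a basis. Then \eqref{eq:b} holds for $R_j$ with $b=b_j$. Define a quadratic form $Q$ and a symmetric endomorphism $H$ of $\fg$ by
$$
Q(X)=\langle X,HX\rangle:=\frac1m\sum_j\tr(R_j\hat XR_j^\perp\hat X).
$$
The form $Q$ is real on $\fh$. By (c) and \eqref{eq:par}, $H-1$ has norm at most $\rho^2$ for $\|\cdot\|_2$.

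For a unitary pair $g$, let $\delta(g)$ be its $\|\cdot\|_2$-distance to the set of pairs of scalar unitary matrices.

\begin{lemma}\label{le:gap}
Every unitary pair $g$ satisfies $\sum_j\|R_j^\perp\tilde gR_j\|_2^2\ge m\,\delta(g)^2/20$.
\end{lemma}

\begin{proof}
After multiplying the blocks by phases, we have $g=(\alpha1+A,\beta1+B)$ with $\alpha,\beta\in[0,1]$ and $A,B$ traceless. Then $\delta^2=2d(2-\alpha-\beta)$, so $1-\alpha^2\beta^2\ge\delta^2/(4d)$. By (d), the sum is at least $m(\delta^2/16-\rho^2d)$. This suffices if $\delta^2\ge d/10$.

Let $\delta^2<d/10$. Then $\alpha,\beta>0.95$, and $\|A\|_2^2+\|B\|_2^2=d(2-\alpha^2-\beta^2)$ lies between $0.97\delta^2$ and $\delta^2$. With $X=(\beta A,\alpha B)$ we have $R_j^\perp\tilde gR_j=R_j^\perp(\hat X+A\otimes B)R_j$. By (c), $\sum_j\|R_j^\perp\hat XR_j\|_2^2\ge0.8\,m\delta^2$. Applying (b) to $A^*A$ and $B^*B$, and using $\|A\|,\|B\|\le2$, we get
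$$
\sum_j\|(A\otimes B)R_j\|_2^2\le\frac{2m}d\|A\|_2^2\|B\|_2^2+4\rho^2m\|A\|_2\|B\|_2\le0.2\,m\delta^2 .
$$
The triangle inequality gives the lower bound $(\sqrt{0.8}-\sqrt{0.2})^2m\delta^2=0.2\,m\delta^2$.
\end{proof}

\subsubsection*{Construction of the contour}

For a map $\Gamma$ from an open subset of $\fh$ or $\fg$ to $G$, put
$$
M_\Gamma:=-\ii\,\Gamma^{-1}D\Gamma,\qquad F_\Gamma:=f(\Gamma)\det M_\Gamma .
$$
Here $M_\Gamma$ is viewed as a complex linear endomorphism of $\fg=\fh\otimes\C$.

\begin{lemma}\label{le:local}
There is a holomorphic map $T\colon\{x\in\fg\mid\|x\|<10\}\to\fg$ with $T-\mathrm{id}=\cO(\rho)$ such that $\Gamma_0(X):=\exp(\ii\rho\,T(X/\rho))$ satisfies
$$
F_{\Gamma_0}(X)=z_0\exp\big(-\tfrac m2Q(X)+\psi(X)\big),
$$
where $z_0\ne0$, $\psi(0)=0$ and $\psi=\cO_1(d^{-2})$.
\end{lemma}

\begin{proof}
Work first on a ball $\|X\|<c$ in $\fg$. A derivative of $\log\det(R_je^{\pm\ii\hat X}R_j)$ in the directions $E_1,\ldots,E_n$ is a sum of boundedly many traces of products. The factors are inverses of $R_je^{\pm\ii\hat X}R_j$, which are bounded, and derivatives of this matrix. By \eqref{eq:b}, the factor involving $E_1$ has trace norm at most $Cb_j\|E_1\|_1$ times the operator norms of its other directions. Summing over $j$, we get
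$$
\varphi(X):=-\tfrac1m\log f(e^{\ii X})=\cO(1).
$$
The linear term of $\varphi$ at $0$ is $-\frac\ii m\sum_js_j\tr(R_j\hat X)$, which is $\cO(\rho^2)$ by Lemma~\ref{le:basis}(a). The quadratic term is $Q/2$.

In particular, $H$ is bounded for $\|\cdot\|$ and $\|\cdot\|_1$. So is $H^{-1}=\sum_{n\ge0}(1-H)^n$. Indeed, the $n$th term has norm at most $\min\{C^n,\sqrt{2d}\,\rho^{2n}\}$, and the first bound is needed only for $n\le1/\e$.

By (D3), the logarithm of $\det M_\Gamma$ for $\Gamma(X)=e^{\ii X}$ is $\cO(d)$. Substitute $X=\rho x$ and put $J:=\lceil36/\e\rceil$. By Taylor's formula and \eqref{eq:par}, for this $\Gamma$ and $\|x\|<J+10$ we have
\begin{equation}\label{eq:form}
F_\Gamma(\rho x)=\exp\big(-m\rho^2(\tfrac12Q(x)+\Theta(x))\big)
\end{equation}
with $\Theta=\cO(\rho)$.

Suppose that a density of the form \eqref{eq:form} has $\Theta=\cO(\rho^\nu)$, $\nu\ge1$, on a ball around $0$. Put
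$$
y(x):=-H^{-1}\int_0^1\nabla\Theta(sx)\,ds=\cO(\rho^\nu),
$$
so that $\langle Hx,y(x)\rangle=\Theta(0)-\Theta(x)$. Reduce the radius by one, substitute $x+y(x)$ for $x$, and multiply by the Jacobian. The new density again has the form \eqref{eq:form}, with $\Theta$ replaced by
$$
\Theta(0)+\int_0^1\langle\nabla\Theta(x+sy),y\rangle\,ds+\tfrac12Q(y)-\frac{\log\det(1+Dy)}{m\rho^2}.
$$
The second and third terms are $\cO(\rho^{2\nu})$. The last is $\cO(\rho^{\nu+1})$ by (D3), because $d/(m\rho^2)\le\rho$. So the exponent $\nu$ has increased by one.

Let $T$ be the composition of $J$ such substitutions. With the final $\Theta$, put $z_0=\exp(-m\rho^2\Theta(0))$ and $\psi(X)=-m\rho^2(\Theta(X/\rho)-\Theta(0))$. Since $m\rho^J\le d^{-2}$, the lemma follows.
\end{proof}

We extend $\Gamma_0$ to a closed contour. Fix a smooth function $\sigma_0\colon\mathbb R\to[-4,4]$, supported in $[-4,4]$, with $\sigma_0(s)=s$ for $|s|\le3$. Define $\sigma(e^{\ii s}):=\sigma_0(s/\rho)$ for $|s|\le\pi$. Fix also a smooth $\chi\colon[0,1]\to[0,1]$ that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. For a unitary matrix $U$ with $z=\tr U/d$, let
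$$
\xi(U):=\text{the traceless part of }\ \chi(|z|)\,\sigma\big(U|z|/z\big),
$$
with $\xi(U)=0$ if $z=0$. Applied to both blocks, this gives a smooth map $\xi\colon K\to\fh$ with $\|\xi\|\le8$ that is invariant under the center. If $\|X\|<\frac32\rho$, then $|\arg z|<\frac32\rho$ for both blocks of $e^{\ii X}$, and hence $\xi(e^{\ii X})=X/\rho$.

For $X\in\fh$ with $\|X\|<4$ we now define
$$
h(x):=e^{-\ii\rho x}e^{\ii\rho T(x)},\qquad\kappa(X):=h\big(\xi(e^{\ii X})\big),\qquad\Gamma(X):=e^{\ii X}\kappa(X),\qquad F:=F_\Gamma .
$$
Then $\Gamma=\Gamma_0$ near the ball $\cB:=\{X\in\fh\mid\|X\|\le\rho\}$. We claim that
\begin{equation}\label{eq:kappa}
\kappa-1=\cO_q(\rho^{2-q})\qquad\text{for every }q\ge0 .
\end{equation}
Indeed, $E\mapsto(\tr E/d)1$ is a contraction for $\|\cdot\|$ and $\|\cdot\|_1$. So $\chi(|z|)1$ and $U|z|/z$ are $\cO(1)$ as functions of $X$ where $|z|>\frac15$. The $n$th power of the unitary matrix $U|z|/z$ is $\cO_q((1+|n|)^q)$ for $n\in\mathbb Z$. The Fourier coefficients $\hat\sigma(n)$ satisfy $\sum_n(1+|n|)^q|\hat\sigma(n)|\le C_q\rho^{-q}$, by rescaling the Fourier transform of $\sigma_0$. Thus $\xi(e^{\ii X})=\cO_q(\rho^{-q})$ for every $q$. Since $h-1=\cO(\rho^2)$, the chain rule gives \eqref{eq:kappa}.

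Let $\bar K\subset\bar G$ be the quotients of $K\subset G$ by their common center. Let $\Omega$ be the set of $X\in\fh$ for which $\|X\|_2$ is minimal among all elements of $\fh$ with the same image $e^{\ii X}$ in $\bar K$.

\begin{lemma}\label{le:contour}
All $X\in\Omega$ have $\|X\|\le\pi$, and $\Omega$ contains every $X'\in\fh$ with $\|X'\|\le2\rho$. For such $X$ and $X'$,
\begin{equation}\label{eq:dist}
\delta(e^{-\ii X'}e^{\ii X})\ge c\|X-X'\|_2 .
\end{equation}
Moreover, $\int_Kf\,dg$ is a nonzero multiple of $\int_\Omega F(X)\,dX$.
\end{lemma}

\begin{proof}
Let $A$ be a block of $X\in\Omega$. If an eigenvalue of $A$ lay outside $[-\pi,\pi]$, shifting it by $2\pi$ and taking the traceless part would decrease $\|A\|_2$. So $\|X\|\le\pi$. Similarly, comparing $A$ with the traceless part of a principal logarithm of $e^{\ii(A-\theta)}$ gives
\begin{equation}\label{eq:vor}
\|e^{\ii A}-1\|_2\le\|A\|_2\le\tfrac\pi2\|e^{\ii A}-e^{\ii\theta}1\|_2\qquad(\theta\in\mathbb R).
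\end{equation}

Let $A'$ be the corresponding block of $X'$. For \eqref{eq:dist} we must bound $\|e^{\ii A}-e^{\ii(A'+\theta)}\|_2$ from below for $|\theta|\le\pi$. If $|\theta|\le1$, any eigenvalues $a$ of $A$ and $a'$ of $A'+\theta$ satisfy $|a-a'|\le\frac32\pi$, so $|e^{\ii a}-e^{\ii a'}|\ge c|a-a'|$. Expanding in the two eigenbases gives the lower bound $c\|A-A'-\theta1\|_2\ge c\|A-A'\|_2$. If $|\theta|>1$, then \eqref{eq:vor} and the triangle inequality give $\|e^{\ii A}-e^{\ii\theta}1\|_2\ge\sqrt d/3$. We obtain the lower bound $(\frac13-2\rho)\sqrt d$, which suffices as $\|A-A'\|_2\le4\sqrt d$. This proves \eqref{eq:dist}. Choosing $X\in\Omega$ with the same image as $X'$ shows that $X'=X\in\Omega$.

Since $d$ divides $|\la|$, the function $f$ descends to $\bar G$. Let $\omega$ be a left invariant holomorphic volume form on $\bar G$. It restricts to a nonzero multiple of Haar measure on $\bar K$. The form $f\omega$ is closed, being holomorphic of top degree. The map $g\mapsto g\,h(\xi(g))$ from $\bar K$ to $\bar G$ is homotopic to the inclusion: shrink $\xi$ to $0$, then join $h(0)$ to $1$. By Stokes' theorem, pulling back $f\omega$ along this map does not change its integral over $\bar K$. Finally, $\Omega$ is the region bounded by the tangent cut locus of the bi-invariant metric, so $X\mapsto e^{\ii X}$ maps it diffeomorphically onto $\bar K$ up to null sets. In these coordinates the pullback is a constant multiple of $F(X)\,dX$.
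\end{proof}

\subsubsection*{The integrand away from the identity}

The key estimate says that $\log|F|$ lies well below each of its tangent planes at points of $\cB$, on the whole contour.

\begin{lemma}\label{le:tangent}
There is $c\in(0,1)$ such that for all $X'\in\cB$ and $X\in\Omega$,
$$
\log|F(X)|\le\log|F(X')|+D\log|F|(X')[X-X']-cm\|X-X'\|_2^2 .
$$
\end{lemma}

\begin{proof}
Fix $X'$ and put $t:=\|X-X'\|_2$. The symbol $\mathrm{lin}$ stands for any real linear function of $X-X'$ whose coefficients do not depend on $X$. We use that every $n\times n$ matrix $Z$ satisfies
\begin{equation}\label{eq:amgm}
2\log|\det Z|\le\|Z\|_2^2-n=2\re\tr(Z-1)+\|Z-1\|_2^2 .
\end{equation}

Put $u:=\Gamma(X')^{-1}\Gamma(X)$, $u_0:=e^{-\ii X'}e^{\ii X}$ and $\kappa':=\kappa(X')$. Then $u_0$ is unitary, $\|u_0-1\|_2\le t$, and
$$
\kappa'(u-u_0)=u_0(\kappa(X)-\kappa')+[u_0-1,\kappa'-1].
$$
By \eqref{eq:kappa} and (D2), regarding $u$ as a function of $X$,
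\begin{equation}\label{eq:u}
u=\cO_2(1),\qquad\|u-u_0\|\le C\rho^2,\qquad\|u-u_0\|_2\le C\rho t .
\end{equation}

\emph{The factors of $f$.} Take a factor of \eqref{eq:f} with $s_j=1$ and omit the index $j$. Let $g:=\Gamma(X')$, so $\|g-1\|\le C\rho$. The quotient of the values of this factor at $\Gamma(X)$ and $\Gamma(X')$ is $\det Z$, where
$$
Z=R\tilde uR+P,\qquad P:=(R\tilde gR)^{-1}R(\tilde g-1)R^\perp\tilde uR .
$$
By \eqref{eq:b} and \eqref{eq:u}, we have $\|(\tilde u-1)R\|_2\le C\sqrt b\,t$ and $\|(\tilde u-\tilde u_0)R\|_2\le C\rho\sqrt b\,t$. In particular $\|P\|_2\le C\rho\sqrt b\,t$. Expanding $\|Z\|_2^2$ therefore gives
\begin{equation}\label{eq:Z}
\|Z\|_2^2-r\le\big(\|\tilde uR\|_2^2-r\big)+2\re\tr P-\|R^\perp\tilde u_0R\|_2^2+C\rho bt^2 .
\end{equation}

To treat $\tr P$, write
$$
R(\tilde g-1)R^\perp\tilde uR=R(\tilde g-1)\tilde uR-R(\tilde g-1)R\cdot R\tilde uR .
$$
For $g=(U,V)$ we have $\tilde g-1=(U-1)\otimes V+1\otimes(V-1)$. So the trace norm bound in \eqref{eq:b} shows that $\tr P=\cO_2(\rho b)$. As $P$ vanishes at $X=X'$, (D2) yields $\re\tr P\le\mathrm{lin}+C\rho bt^2$.

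To treat the first term of \eqref{eq:Z}, put $Y=(Y_1,Y_2):=u^*u-1$. Then $\|Y\|\le\frac12$ and $\|Y\|_2\le C\rho t$. By Lemma~\ref{le:basis}(a), there is a fixed pair $\Xi$ with $\|\Xi\|\le\eta$ such that
$$
\|\tilde uR\|_2^2-r=\tfrac rd\tr Y+\langle\Xi,Y\rangle+\tr\big(R(Y_1\otimes Y_2)\big).
$$
Since $\det(1+Y)=1$, we have $|\tr Y|\le\|Y\|_2^2$. The middle term is $\cO_2(\eta)$ and vanishes at $X'$. The last term is at most $b\|Y\|_2^2$, by \eqref{eq:b} and the Cauchy--Schwarz inequality. Altogether,
$$
2\log|\det Z|\le\mathrm{lin}-\|R^\perp\tilde u_0R\|_2^2+C(\rho b+\eta)t^2 .
$$

The same bound holds if $s_j=-1$. Indeed, taking adjoints replaces $\Gamma^{-1}$ by $e^{\ii X}(\kappa^{-1})^*$, and $(\kappa^{-1})^*$ also takes values in $G$ and satisfies \eqref{eq:kappa}.

\emph{The Jacobian.} By \eqref{eq:kappa}, $M_\Gamma$ is both $\cO_1(1)$ and $\cO_2(1/\rho)$, and $M_\Gamma(X')-1$ has norm at most $C\rho$ for all three norms. Let $Z:=M_\Gamma(X')^{-1}M_\Gamma(X)$. By (D2) and (D3), $\tr Z=\cO_2(d/\rho)$ and $\|Z-1\|_2^2\le Cdt^2$. So \eqref{eq:amgm} gives $2\log|\det Z|\le\mathrm{lin}+C(d/\rho)t^2$.

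Add all these bounds and use \eqref{eq:par}, Lemma~\ref{le:gap} and \eqref{eq:dist}. We obtain
$$
2\log|F(X)/F(X')|\le\mathrm{lin}-\tfrac1{20}m\,\delta(u_0)^2+C\rho mt^2\le\mathrm{lin}-2cmt^2 .
$$
Both sides vanish at $X'$, which is an interior point of $\Omega$. Hence the linear term is the derivative of the left side at $X'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:int}]
Give $\fh$ the Gaussian probability measure with density $I^{-1}e^{-mQ/2}$, where $I=\int_\fh e^{-mQ/2}\,dX$. Its covariance is at most $2/m$. A union bound over a $\frac14$-net of unit vectors gives $\E\|X\|\le C\sqrt{d/m}\le C\rho^{3/2}$. Hence $p:=\Pr(X\notin\cB)=o(1)$ as $d\to\infty$. Since $|\psi|\le C/d$ on $\cB$, Lemma~\ref{le:local} yields
\begin{equation}\label{eq:main}
\int_\cB F\,dX=z_0I\,(1+o(1)).
\end{equation}

Let $X\in\Omega$, $X'\in\cB$ and $\Delta=X-X'$. As $\|\Delta\|_1\le8d$, we have $|D\psi(X')[\Delta]|\le C/d$. Lemma~\ref{le:tangent} and the bound $Q(\Delta)\le2\|\Delta\|_2^2$ give
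\begin{align*}
\log|F(X)/z_0|&\le-\tfrac m2Q(X')-m\langle HX',\Delta\rangle-cm\|\Delta\|_2^2+C/d\\
&\le-\tfrac m2Q(X)+(1-c)\tfrac m2Q(\Delta)+C/d .
\end{align*}
Choose $X'$ so as to minimize $Q(\Delta)$. Then $S(X):=\sqrt{mQ(\Delta)}$ is the distance from $X$ to $\cB$ in the Euclidean structure for which our Gaussian measure is standard. By \eqref{eq:iso},
$$
\frac1{|z_0|I}\int_{\Omega\setminus\cB}|F|\,dX\le2\,\E\big[e^{(1-c)S^2/2}\,\mathbf 1_{S>0}\big]
\le2p\Big(1+\int_0^\infty(1-c)\,s\,e^{-cs^2/2}\,ds\Big)=\frac{2p}c .
$$
Together with \eqref{eq:main}, this shows that $\int_\Omega F\,dX=z_0I(1+o(1))$, uniformly in $\la$. So the integral is nonzero for large $d$, and Lemma~\ref{le:contour} completes the proof.
\end{proof}

\end{document}
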